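# Global Torelli for symplectic orbifolds from three twistor spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Menet's global Torelli theorem for irreducible symplectic orbifolds, for every $b_2\ge 3$. We show that each component of the marked moduli space contains exactly one twistor sphere over each generic positive three-space. The theorem follows at once. The proof needs no limits of isomorphisms, no prior construction of the Hausdorff reduction, no projectivity criterion and no covering space theory.

## 1. Introduction

### The theorem

An *orbifold* is a connected complex space locally isomorphic to $\mathbb C^d/G$, where $G\subset U(d)$ is finite and contains no complex reflections. Forms and metrics are smooth in these charts.

A compact Kähler orbifold $X$ is *primitively symplectic* if $\operatorname{codim}\operatorname{Sing}X\ge4$ and the holomorphic $2$-forms on $X_{\rm reg}$ are the multiples of one nondegenerate form $\sigma$. By Hartogs' theorem, $\sigma$ extends to a nondegenerate form in each chart. The orbifold is *irreducible symplectic* if, in addition, $X_{\rm reg}$ is simply connected.

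Fix a lattice $\Lambda$ of signature $(3,b-3)$ with $b\ge3$. Put $V=\Lambda\otimes\mathbb R$ and $q(v)=(v,v)$. A *marking* of $X$ is an isometry from $H^2(X,\mathbb Z)/\text{torsion}$, with its Beauville–Bogomolov form, onto $\Lambda$. We use it to identify $H^2(X,\mathbb R)$ with $V$.

Let $M$ be the moduli space of marked irreducible symplectic orbifolds. Everything below also holds for the moduli space of marked primitively symplectic orbifolds. The period domain $D$ is the space of oriented positive definite planes in $V$, and the period map is
$$p:M\to D,\qquad X\mapsto\langle[\operatorname{Re}\sigma],[\operatorname{Im}\sigma]\rangle .$$
Two points of $M$ are *inseparable* if they have no disjoint neighbourhoods.

**Theorem 1** (Menet [Me, Theorem 1.1]). *Let $M^\circ$ be a connected component of $M$. Then $p:M^\circ\to D$ is surjective, and two points of $M^\circ$ have the same period if and only if they are inseparable. Hence the Hausdorff reduction of $M^\circ$, which identifies inseparable points, exists, and $p$ maps it isomorphically onto $D$.*

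### Previous proofs

For manifolds the theorem is due to Verbitsky [Ve], and surjectivity to Huybrechts [H1]. Menet adapts Huybrechts' account [H2]. His proof has five main steps.

1. Inseparable points are shown to be bimeromorphic and, when distinct, to have special periods. This uses limits of graphs of isomorphisms on simultaneous resolutions.
2. The Hausdorff reduction is constructed from step 1.
3. A projectivity criterion is deduced from the Demailly–Păun theorem, limits of currents in families, and criteria of Ji–Shiffman and Namikawa.
4. The Kähler cone at a general period is computed from steps 1 and 3 and twistor deformations.
5. Connectivity by twistor lines and a covering criterion show that the reduction covers $D$, which is simply connected.

The shortest proof for manifolds that I know is Looijenga's [Lo]. He reduces the last step to half a page. He keeps versions of steps 1 and 2, which rest on relative Douady spaces and Fujiki's properness theorem [Lo, Proposition 2.3], and he relies on Huybrechts' results on the Kähler cone.

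Bakker and Lehn [BL] allow more general singularities but require $b\ge5$. They use analogues of steps 1–3, Ratner's theorems and the minimal model program.

### What is new

The contribution is the proof, which simplifies the earlier ones in three ways.

* **Steps 1 and 2 disappear.** Two twistor spheres over the same three-space are equal or disjoint, because Ricci-flat metrics are unique. This fact replaces all information about inseparable points (Lemma 6).
* **Step 5 becomes one explicit chain of three twistor spheres.** The chain defines a locally constant function on $M$ that is injective on a general fibre of $p$ (Theorem 7).
* **Step 3 disappears and step 4 becomes direct.** The Kähler cone is computed on a single orbifold, without deforming it (Proposition 5).

For manifolds, Sections 2–4 are the whole proof. Singularities require one further elementary lemma, proved in Section 5. The projectivity criterion and the bimeromorphy of inseparable points are separate results of [Me], which we neither use nor reprove.

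### Quoted results

Besides basic Hodge theory and standard properties of plurisubharmonic (psh) functions, we use the following. The first item is the local theory needed to state Theorem 1. The others are general theorems that Menet's proof also uses.

**(L) Local theory** ([Fu, §§3–4], [Na], [Ki, Chapter 3]; see also [BL, §§4–5]). The space $M$ is a possibly non-Hausdorff complex manifold, glued from Kuranishi spaces, and $p$ is a local biholomorphism. The Beauville–Bogomolov form is constant in deformations, and a marked deformation induces a continuous map from its base to $M$. If $X$ has period $P$, then $H^{1,1}(X,\mathbb R)=P^\perp$, and $q>0$ on Kähler classes.

**(CY) Calabi–Yau theorem for orbifolds** [Ca, Théorème 4.1]. On a compact Kähler orbifold with $c_1=0$, each Kähler class contains a unique Ricci-flat Kähler form.

**(DP) Demailly–Păun theorem** [DP, Theorem 0.1]. The Kähler cone of a compact Kähler *manifold* is a connected component of the set of real $(1,1)$-classes $\beta$ such that $\int_Z\beta^{\dim Z}>0$ for every irreducible analytic subset $Z$.

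**(R) Resolution.** A compact Kähler orbifold $X$ has a resolution $r:Y\to X$ that is an isomorphism over $X_{\rm reg}$, with an effective divisor $E$ over $\operatorname{Sing}X$ such that $-E$ is $r$-ample (Hironaka). The map $r^*$ preserves Hodge types [PS, §2.5]. An orbifold Kähler class $\kappa$ is also a Kähler class of the complex space $X$ ([Va, Theorem 1]; see [Wu, §2]). Consequently $t\,r^*\kappa-[E]$ is Kähler for all large $t$. If $X$ is smooth, we take $Y=X$ and $E=0$.

## 2. Twistor spheres

For a positive three-space $W\subset V$, let $T_W\subset D$ be the $2$-sphere of oriented planes in $W$. Let $X\in M$ have period $P$, let $\kappa$ be a Kähler class, and put $W=P\oplus\mathbb R\kappa$. We recall how to lift $T_W$ through $X$. The construction is classical, and was carried over to orbifolds in [Me, §5.1].

Let $I$ be the complex structure of $X$ and $g$ the Ricci-flat metric in $\kappa$. By Bochner's formula, integrated over $X$, the holomorphic $2$-forms are exactly the parallel $(2,0)$-forms. Define $J$ by $\operatorname{Re}\sigma=g(J\cdot,\cdot)$. It is parallel, skew and invertible, and it anticommutes with $I$.

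The same holds for $J^3$, so $g(J^3\cdot,\cdot)$ is the real part of a multiple of $\sigma$. This gives $J^2\in\mathbb R+\mathbb RI$. Since $J^2$ is symmetric and negative definite, we can rescale $\sigma$ so that $J^2=-1$. With $K=IJ$ we obtain parallel complex structures and Kähler forms
$$I_\lambda=\lambda_1I+\lambda_2J+\lambda_3K,\qquad \omega_\lambda=g(I_\lambda\cdot,\cdot),\qquad \lambda\in S^2 .$$

The local groups preserve all these tensors. So $X_\lambda=(X,I_\lambda)$ is a Kähler orbifold with the same singular set as $X$. For an oriented orthonormal frame $(\lambda,\mu,\nu)$, the form $\omega_\mu+i\omega_\nu$ is holomorphic and nondegenerate on $X_\lambda$. A unit quaternion conjugating $I$ to $I_\lambda$ identifies their parallel $(2,0)$-forms, so $h^{2,0}(X_\lambda)=1$.

For each chart $\widetilde U$, the $I_\lambda$ define an integrable complex structure on $\widetilde U\times\mathbb P^1$, with holomorphic projection to $\mathbb P^1=S^2$ [HKLR, §3(F)]. It is invariant under the local group. Hence the $X_\lambda$ form a deformation of $X$, and (L) gives a continuous map $S^2\to M$.

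The period of $X_\lambda$ is $\langle[\omega_\mu],[\omega_\nu]\rangle$, and $\lambda\mapsto[\omega_\lambda]$ extends to a linear isomorphism $\mathbb R^3\to W$. So the period identifies $S^2$ with $T_W$, and we obtain a continuous section $T_W\to M$ of $p$ through $X$. We call such a section, or its image, a **twistor sphere over $W$**.

**Lemma 2.** *Two twistor spheres over the same $W$ that have a common point are equal.*

*Proof.* Apply the construction to $X_\lambda$ and the class $[\omega_\lambda]\in W$. By uniqueness in (CY), it returns the same metric $g$. It therefore returns the same complex structures and the same twistor sphere. So a twistor sphere over $W$ can be constructed from any one of its points, using a Kähler class in $W$.

At a point with period $P$, such a class lies on the line $W\cap P^\perp$. It is thus unique up to a positive factor, which does not affect the construction. ∎

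## 3. The Kähler cone at a generic period

Call a vector of $V$ **generic** if its coordinates in a basis of $\Lambda$ are algebraically independent over $\mathbb Q$. Almost all vectors are generic. Call a subspace **generic** if it contains a generic vector. Generic planes are dense in $D$.

The next lemma is an algebraic form of the Fujiki-type relations used in [H1] and [Me].

**Lemma 3.** *Let $P\in D$ be generic. Let $f$ be a polynomial on $V$ with rational coefficients that is invariant under the rotations of $P$, extended by the identity on $P^\perp$. Then $(\partial_wf)(v)=0$ whenever $(v,w)=0$ and $q(w)\neq0$.*

*Proof.* Choose an orthogonal basis $y,z$ of $P$ with $z$ generic. The rotations are generated by $v\mapsto(v,z)y-(v,y)z$, so
$$(v,y)\,(\partial_zf)(v)=(v,z)\,(\partial_yf)(v).$$
Hence $\partial_zf$ vanishes on $z^\perp\setminus y^\perp$, and therefore on $z^\perp$. The polynomial
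$$\Phi(v,w)=(\partial_wf)\big(q(w)v-(v,w)w\big)$$
has rational coefficients and satisfies $\Phi(\cdot,z)=0$. Since $z$ is generic, $\Phi=0$. Now evaluate $\Phi$ at $(v/q(w),w)$. ∎

Fix $X$, a Kähler class $\kappa$ on it, and $r:Y\to X$ and $E$ as in (R). The following lemma is trivial for smooth $X$. We prove it in Section 5.

**Lemma 4.** *There is a constant $C$ such that, for every $\alpha\in H^{1,1}(X,\mathbb R)$ with $r^*\alpha-[E]$ Kähler on $Y$, the class $\alpha+C\kappa$ is Kähler on $X$.*

If $X$ has period $P$, then $P^\perp$ has signature $(1,b-3)$. Its positive vectors form two opposite convex cones. Let $\mathcal C_X$ be the one that contains the Kähler classes.

**Proposition 5.** *If the period $P$ of $X$ is generic, every class in $\mathcal C_X$ is Kähler.*

*Proof.* As in [Me, §4], we apply (DP) on the resolution. For an irreducible analytic set $Z\subset Y$, consider the rational polynomial
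$$f_Z(v)=\int_Z\big(r^*v-[E]\big)^{\dim Z},\qquad v\in V .$$
A rotation of $P$ multiplies $\sigma$ by $e^{i\vartheta}$, multiplies $\bar\sigma$ by $e^{-i\vartheta}$, and fixes $H^{1,1}$. By type, only terms with equally many factors $\sigma$ and $\bar\sigma$ contribute to the integral. So Lemma 3 applies to $f_Z$.

For $t>0$, let $H_t=\{v\in\mathcal C_X:q(v)=q(t\kappa)\}$. This is a connected manifold, and a nonzero tangent vector $w$ at $v$ satisfies $(v,w)=0$ and $q(w)<0$. Hence every $f_Z$ is constant on $H_t$. For large $t$ the class $t\,r^*\kappa-[E]$ is Kähler, so all these constants are positive. By (DP), $r^*v-[E]$ is then Kähler for every $v\in H_t$.

Thus, for each $\alpha\in\mathcal C_X$, Lemma 4 shows that $t\alpha+C\kappa$ is Kähler for all large $t$. Equivalently, $\alpha+\varepsilon\kappa$ is Kähler for arbitrarily small $\varepsilon>0$, and hence for every $\varepsilon>0$. Finally, given $\alpha\in\mathcal C_X$, apply this to $\alpha-\varepsilon\kappa$, which lies in $\mathcal C_X$ for small $\varepsilon$. ∎

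Suppose that $m\in M$ has generic period $P$ and that $W\supset P$ is a positive three-space. The line $W\cap P^\perp$ contains a Kähler class by Proposition 5. With Lemma 2 this gives:

> **(∗)** If $p(m)$ is a generic plane in a positive three-space $W$, then exactly one twistor sphere $s_{m,W}$ over $W$ passes through $m$.

## 4. Proof of the Torelli theorem

The proof uses only (∗) and the fact that $p$ is a local homeomorphism. Sections are always continuous. Two sections of $p$ that agree at a point agree near that point, whether or not $M$ is Hausdorff.

**Lemma 6.** *The point $s_{m,W}(P)$ depends continuously on $(m,W,P)$, on the set of triples for which $p(m)$ and $P$ are generic planes in $W$.*

*Proof.* Fix $(m,W)$. We first extend $s_{m,W}$ to a section $s$ over an open set $U\subset D$ containing $T_W$. Cover $T_W$ by the interiors of finitely many compact sets $Q_i\subset D$ carrying sections $s_i$ that agree with $s_{m,W}$ on $Q_i\cap T_W$. The points of $Q_i\cap Q_j$ where $s_i\ne s_j$ form a closed set disjoint from $T_W$. Remove these sets from the union of the interiors. The $s_i$ glue on what remains.

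For $(m',W')$ near $(m,W)$, we have $m'\in s(U)$ and $T_{W'}\subset U$. For generic $P\in T_{W'}$, let $S_P$ be the twistor sphere over $W'$ through $s(P)$. It agrees with $s$ on a neighbourhood of $P$ in $T_{W'}$. By the uniqueness in (∗), $S_P$ is therefore a locally constant function of the generic plane $P$.

The generic planes in $T_{W'}$ form a connected set. Indeed, this set is the union of the circles $\{P:v\in P\}$ over the generic vectors $v\in W'$, and any two of these circles meet. So $S_P=S_{p(m')}=s_{m',W'}$ for all generic $P\in T_{W'}$. Thus $s_{m',W'}(P)=s(P)$, which is continuous. ∎

**Theorem 7.** *Let $W_0$ be a generic positive three-space. Each connected component $M^\circ$ of $M$ contains exactly one twistor sphere over $W_0$.*

*Proof.* Let $\Sigma$ be the set of all twistor spheres over $W_0$.

**Step 1: the chain.** Orient the Euclidean space $W_0$, so that it has a cross product. Let $v\mapsto\bar v$ be the orthogonal projection onto $W_0$. Its kernel is negative definite, so it is injective on positive subspaces.

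Call $(x,y)\in V^2$ a *positive pair* if it spans a positive plane, and write $\langle x,y\rangle$ for the oriented plane. Put
$$z=\bar x\times\bar y,\qquad w=\bar x\times z .$$
These are nonzero vectors of $W_0$, with $z\perp x,y$ and $w\perp x,z$. We obtain a chain of positive planes and three-spaces
$$\langle x,y\rangle\subset\langle x,y,z\rangle\supset\langle x,z\rangle\subset\langle x,z,w\rangle\supset\langle z,w\rangle\subset W_0 .$$

Call $(x,y)$ *admissible* if the three planes in this chain are generic. In that case, start at a point $m$ over $\langle x,y\rangle$. Follow the twistor sphere over $\langle x,y,z\rangle$ to its point over $\langle x,z\rangle$. From there, follow the twistor sphere over $\langle x,z,w\rangle$ to its point over $\langle z,w\rangle$. Let
$$\tau(m;x,y)\in\Sigma$$
be the twistor sphere over $W_0$ through this last point. This construction has two properties.

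(i) *For fixed $(x,y)$, it is a bijection from $p^{-1}(\langle x,y\rangle)$ onto $\Sigma$, and $\tau(m;x,y)$ lies in the component of $m$.* Indeed, each move is reversible by (∗), and spheres are connected.

(ii) *It is locally constant in $(m,x,y)$ wherever it is defined.* Indeed, the last point varies continuously by Lemma 6, and each sphere in $\Sigma$ is open in $p^{-1}(T_{W_0})$.

**Step 2: general pairs.** Call a positive pair *general* if $x$, $y$ and $\bar x\times\bar y$ are generic vectors. This excludes the zero sets of the countably many polynomials
$$h(x),\quad h(y),\quad h(\bar x\times\bar y),\tag{1}$$
where $h$ runs over the nonzero rational polynomials on $V$. None of these vanishes identically, because the cross product maps onto the generic space $W_0$. So general pairs are dense among positive pairs. A general pair $(x,y)$ has two properties.

(a) *Every oriented basis of $\langle x,y\rangle$ is admissible.* The first plane of the chain is unchanged, and the other two still contain the generic vector $\bar x\times\bar y$.

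(b) *Every positive pair $(x,y')$ is admissible.* The first two planes contain $x$, and the last plane, $W_0\cap x^\perp$, is unchanged.

Call $m\in M$ *general* if its period is spanned by a general pair. General points are dense in $M$. The oriented bases of a plane form a connected set. So by (a) and (ii), at a general point the sphere $\tau(m):=\tau(m;x,y)$ does not depend on the oriented basis $(x,y)$.

**Step 3: local constancy.** Let $m_0\in M$ be arbitrary, and let $s$ be a local section through $m_0$. Choose convex open sets $A,B\subset V$ around the two vectors of an oriented basis of $p(m_0)$. Take them so small that every $(x,y)\in A\times B$ is a positive pair and $s\langle x,y\rangle$ is defined. These points form an open neighbourhood of $m_0$.

Suppose that $(x,y)$ and $(x,y')$ are general pairs in $A\times B$. By (b), the segment between them consists of admissible pairs. So (ii) gives
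$$\tau(s\langle x,y\rangle)=\tau(s\langle x,y'\rangle).$$
The same holds when the second vector is fixed and the first varies. This is because $(x,y)\mapsto(y,-x)$ preserves both generality and the oriented plane.

Now let $(x,y)$ and $(x',y')$ be any two general pairs in $A\times B$. The polynomials (1) remain nonzero when the first argument is fixed at $x$ or at $x'$. So we can choose $y''\in B$ such that $(x,y'')$ and $(x',y'')$ are both general. Then
$$\tau(s\langle x,y\rangle)=\tau(s\langle x,y''\rangle)=\tau(s\langle x',y''\rangle)=\tau(s\langle x',y'\rangle).$$
Finally, any general point of our neighbourhood is $s\langle x,y\rangle$ for some $(x,y)\in A\times B$. This pair is admissible by (a) and is a limit of general pairs. By (ii), $\tau$ takes the same value there.

**Step 4: conclusion.** Every point of $M$ has a neighbourhood on whose general points $\tau$ is constant. Since general points are dense, $\tau$ extends to a locally constant function $M\to\Sigma$. It takes a single value $S$ on $M^\circ$.

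Choose a general point $m\in M^\circ$. By (i), $S=\tau(m)$ lies in $M^\circ$. Again by (i), any $S'\in\Sigma$ contained in $M^\circ$ equals $\tau(m')$ for some $m'\in M^\circ$ over $p(m)$. Hence $S'=S$. ∎

**Proof of Theorem 1.** Let $P\in D$. The vectors $v$ for which $W=P+\mathbb Rv$ is a positive three-space form a nonempty open set, so we can choose a generic one. By Theorem 7, $M^\circ$ contains exactly one twistor sphere $S$ over $W$. It has a point over $P$. This proves surjectivity.

If $P$ is generic, then by (∗) every point of $M^\circ$ over $P$ lies on a twistor sphere over $W$. That sphere must be $S$. So $M^\circ$ has exactly one point over each generic plane.

Let $m,m'\in M^\circ$ have the same period, and let $N,N'\subset M^\circ$ be open neighbourhoods of them. The nonempty open set $p(N)\cap p(N')$ contains a generic plane. The unique point of $M^\circ$ over it lies in $N\cap N'$. So $m$ and $m'$ are inseparable. Conversely, inseparable points have the same period because $D$ is Hausdorff.

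The classes of inseparable points in $M^\circ$ are therefore the fibres of the surjective local biholomorphism $p:M^\circ\to D$. Hence $p$ identifies the quotient with $D$ as a complex manifold. ∎

The refinement with Kähler classes, due to Markman [Ma] for manifolds and to Menet and Rieß [MR] for orbifolds, also follows directly.

**Corollary 8.** *Two points of $M^\circ$ with the same period and a common Kähler class are equal.*

*Proof.* Let $P$ be the period. The common Kähler classes form a nonempty open subset of $P^\perp$, so one of them, $\kappa$, makes $W=P\oplus\mathbb R\kappa$ generic. By Section 2, both points lie on twistor spheres over $W$. These coincide by Theorem 7. ∎

## 5. Proof of Lemma 4

We use the regularization method of Błocki and Kołodziej [BK], keeping track of the loss of positivity. Write $dd^c=\frac i\pi\partial\bar\partial$, and let $\omega$ be a Kähler form in $\kappa$.

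**Choices independent of $\alpha$.** Take finitely many charts $\pi_j:\{|z|<4\}\to U_j\subset X$, with unitary local groups, such that the images of $\{|z|<1\}$ cover $X$. Let $Q_j$ be the image of $\{|z|\le2\}$. For $x=\pi_j(z)\in Q_j$ and $0<\delta\le1$, let $B_j(x,\delta)$ be the image of the closed ball of radius $\delta$ about $z$. Taking the charts small enough, we can choose the following data.

* Nonzero holomorphic functions $F_j$ on $U_j$ with $\operatorname{div}(F_j\circ r)\ge E$ over $U_j$. A high power of a function vanishing on $U_j\cap\operatorname{Sing}X$ will do.
* An integer $N$ bounding the vanishing orders of all the $F_j\circ\pi_j$ on $\{|z|\le2\}$.
* A constant $R>1$ such that $B_k(x,\delta)\subset B_j(x,R\delta)$ for all $x\in Q_j\cap Q_k$ and all small $\delta$. It exists by compactness, since changes of chart lift locally to biholomorphisms.
* Smooth functions $\chi_j:X\to[0,1]$, equal to $1$ on the image of $\{|z|\le1\}$ and supported in the image of $\{|z|<2\}$.

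Put $L=N\log R+1$. Choose $C\ge1$ such that
$$(L+1)\,dd^c\chi_j\ge-(C-1)\,\omega\quad\text{for all }j .$$

**A singular potential.** Let $\theta$ be a Kähler form in $r^*\alpha-[E]$. From now on, the terms $O(1)$ and $o(1)$ may depend on $\alpha$ and $\theta$.

Represent $\alpha$ by a smooth closed real $(1,1)$-form $a$, and write $a=dd^c\rho_j$ on $U_j$. The continuous functions $\rho_j\circ r$ have pluriharmonic differences. They are local potentials of a current $r^*a$ in the class $r^*\alpha$. If $T_E$ is the current of integration on $E$, the $\partial\bar\partial$-lemma on $Y$ gives
$$\theta+T_E=r^*a+dd^cu .$$
By the Poincaré–Lelong formula, $u+\rho_j\circ r-\log|e|$ is smooth for each local equation $e$ of $E$.

Regard $u$ as a function on $X_{\rm reg}$, and extend it to $X$ by upper limits. Since $r$ is proper,
$$\log|F_j|-O(1)\le u\le O(1)\quad\text{on compact subsets of }U_j.\tag{2}$$
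The function $v_j=(u+\rho_j)\circ\pi_j$ is psh outside a proper analytic subset and is locally bounded above. So it is psh on the whole chart.

**Local regularization.** For $|z|<3$ and $0<\delta\le1$, put
$$v_{j,\delta}(z)=\max_{|\zeta-z|\le\delta}v_j(\zeta).$$
This function is continuous, psh and invariant under the local group. It is nondecreasing and convex in $\log\delta$.

Cauchy's inequalities and the choice of $N$ give $\max_{|\zeta-z|\le\delta}|F_j\circ\pi_j(\zeta)|\ge c\,\delta^N$ for $|z|\le2$, with $c>0$. By (2), we have $v_{j,\delta}\ge N\log\delta-O(1)$ and $v_{j,1}\le O(1)$ there. Convexity now gives, uniformly for $|z|\le2$ as $\delta\to0$,
$$v_{j,R\delta}-v_{j,\delta}\le\frac{\log R}{\log(1/\delta)}\,(v_{j,1}-v_{j,\delta})\le N\log R+o(1).\tag{3}$$

View $u_{j,\delta}=v_{j,\delta}-\rho_j$ as a function near $Q_j$. By uniform continuity of $\rho_j$, we have $u_{j,\delta}(x)=\max_{B_j(x,\delta)}u+o(1)$ uniformly on $Q_j$. The choice of $R$ and (3) give
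$$u_{k,\delta}\le u_{j,R\delta}+o(1)\le u_{j,\delta}+N\log R+o(1)\quad\text{on }Q_j\cap Q_k .$$

Fix $\delta$ so small that $|u_{j,\delta}-u_{k,\delta}|<L$ on all these sets. Convolve each $v_{j,\delta}$ with a radial mollifier of sufficiently small support, and subtract $\rho_j$. We obtain smooth functions $u_j$ near $Q_j$ with
$$a+dd^cu_j\ge0,\qquad |u_j-u_k|<L\ \text{ on }Q_j\cap Q_k .$$

**Gluing.** Let $\widetilde\max$ be a regularized maximum that ignores any entry lying more than $1$ below another [De, Lemma I.5.18]. It is smooth, convex and nondecreasing, and it commutes with adding the same number to all entries. Put
$$\psi(x)=\widetilde\max\,\{\,u_j(x)+(L+1)\chi_j(x)\ :\ x\in Q_j\,\}.$$
Near a boundary point of $Q_j$ we have $\chi_j=0$, while $\chi_k=1$ for some $k$. The $j$-th entry is then ignored, so $\psi$ is smooth on $X$.

Each entry $\eta$ satisfies $a+dd^c\eta\ge-(C-1)\omega$, and the regularized maximum preserves this inequality. Hence $a+C\omega+dd^c\psi\ge\omega$. This is a Kähler form in the class $\alpha+C\kappa$. ∎
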